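\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GMLQ}{GMLQ}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rev}{rev}
\newcommand{\maj}{\mathtt{maj}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\dn}{\mathsf d}
\newcommand{\up}{\mathsf u}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Affine Demazure characters of every level\\ through twisted multiline queues}
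\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mandelshtam and Valencia-Porras expressed the $q$-Whittaker polynomial $P_\lambda(X;q,0)$ as the major index generating function of twisted multiline queues, for any order of the rows. This polynomial is an affine Demazure character of level one. We extend their formula to every level. Running the pairing algorithm upwards, and recording how its strands wind around the cylinder, attaches to each queue a composition that we call its \emph{winding word}. We prove that a Demazure operator of level $k+1$ is a sum over twisted multiline queues, with the same major index weight, of the level $k$ operators indexed by their winding words. The formula for $P_\lambda(X;q,0)$ is a case of this identity applied to the constant $1$.

Iterating the identity gives positive formulas, again for any order of the rows, for all Demazure characters of highest weight $\ell\Lambda_j$, for all fusion products of Kirillov--Reshetikhin modules of type A, and for the generalized Kostka polynomials. A refinement computed by leftward collapsing covers all highest weights and all generalized Demazure characters of affine type A, including the Catalan functions of partition weight.
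\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiline queues link the exclusion process on a circle to Macdonald polynomials. Ferrari and Martin \cite{FM} introduced them to compute the stationary distribution of the multispecies TASEP, and Corteel, Mandelshtam, and Williams \cite{CMW} showed that with suitable weights they generate $P_\lambda(X;q,t)$. In these works the rows are sorted by size. \emph{Twisted multiline queues} have rows of arbitrary sizes. Arita, Ayyer, Mallick, and Prolhac \cite{AAMP} extended the pairing algorithm to them, and Aas, Grinberg, and Scrimshaw \cite{AGS} proved that the word $\pp(M)$ it produces on the bottom row is invariant under an action of the symmetric group on the rows. Mandelshtam and Valencia-Porras \cite{MV} then found a major index $\maj_G$ with the same invariance, and proved that
\begin{equation}\label{eq:MV}
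P_\lambda(x_1,\dots,x_n;q,0)=\sum_{M\in\GMLQ(\alpha,n)}q^{\maj_G(M)}x^M
\end{equation}
whenever the row sizes $\alpha$ are a rearrangement of $\lambda'$.

The left side of \eqref{eq:MV} belongs to a much larger family. For each composition $\gamma\in\NN^n$ and each integer $k$ there is an \emph{affine Demazure operator $D^{(k)}_\gamma$ of level $k$}, recalled in Section~\ref{sec:prelim}. The polynomials $D^{(\ell)}_\gamma(1)$ are the characters of the Demazure modules of $\widehat{\mathfrak{sl}}_n$ with highest weights $\ell\Lambda_j$. At level zero they equal $1$. At level one, by a theorem of Sanderson \cite{San}, they are the nonsymmetric Macdonald polynomials at $t=0$ up to a power of $q$, and weakly increasing $\gamma$ give the $q$-Whittaker polynomials.

We show that the queues and the statistic in \eqref{eq:MV} suffice for all levels. The one new ingredient is the \emph{winding word} $\kappa(M)\in\NN^n$, obtained from a single run of the pairing algorithm from the bottom row to the top. Put $\wt(M)=q^{\maj_G(M)-N(\lambda)}x^M$, where $N(\lambda)=\sum_j\binom{\lambda_j}{2}$, and write $\preceq$ for the Bruhat order on the rearrangements of $\lambda$. Our main result is the operator identity
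\begin{equation}\label{eq:main}
D^{(k+1)}_\gamma=\sum_{\substack{M\in\GMLQ(\alpha,n)\\ \pp(M)\preceq\gamma}}\wt(M)\,D^{(k)}_{\kappa(M)},
\end{equation}
which holds for every $k$, every rearrangement $\gamma$ of $\lambda$, and every rearrangement $\alpha$ of $\lambda'$ (Theorem~\ref{thm:main}). If $k=0$ and $\gamma$ is weakly increasing, then applying \eqref{eq:main} to $1$ gives \eqref{eq:MV}. Using it $\ell$ times gives
\begin{equation}\label{eq:level}
D^{(\ell)}_\gamma(1)=\sum\wt(M^{(\ell)})\cdots\wt(M^{(1)}),
\end{equation}
where the sum is over sequences of twisted multiline queues with $\pp(M^{(\ell)})\preceq\gamma$ and $\pp(M^{(s)})\preceq\kappa(M^{(s+1)})$ for $s<\ell$. The order of the rows can be chosen separately for each queue. A variant of \eqref{eq:level} computes the graded character of any fusion product of Kirillov--Reshetikhin modules of type A, together with its Schur expansion (Theorem~\ref{thm:fusion}). This family contains both the $q$-Whittaker and the modified Hall--Littlewood polynomials, which \cite{MV} treats with fermionic and bosonic queues respectively.

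Compositions index cosets of affine permutations, and to reach arbitrary highest weights one needs \eqref{eq:main} for the affine permutations themselves. We prove this in Theorem~\ref{thm:general}. The queues and their weights stay the same, and $\kappa(M)$ gives the coset on the right side. The element of that coset, however, is given by a recursion and not by a single run of the pairing algorithm. This yields formulas for all generalized Demazure characters, which by the work of Blasiak, Morse, and Pun \cite{BMP} include the parabolic Hall--Littlewood polynomials and the $k$-Schur functions.

Several earlier results are close to ours. At level one, nonsymmetric formulas were given by Lenart, Naito, Sagaki, Schilling, and Shimozono \cite{LNSSS} with quantum Lakshmibai--Seshadri paths, whose initial direction plays the role of $\pp(M)$, and by Assaf and Gonz\'alez \cite{AG} with crystals on tabloids. Mandelshtam, Niergarth, and Singh \cite{MNS} studied the effect of crystal operators on $\pp(M)$ when the rows are sorted. At higher level, the known positive formulas use other data, such as rectangular tableaux graded by an energy function \cite{SW,Shi,Naoi} or katabolizable tableaux \cite{BMP}. That \emph{some} positive expansion of the form \eqref{eq:main} exists follows from the Chevalley formula of Pittie and Ram \cite{PR}, in the Kac--Moody form proved by Lenart and Shimozono \cite{LS}, who also discuss the affine Grassmannian; see also \cite{LLM}. Its terms are indexed by Lakshmibai--Seshadri paths, and $\kappa(M)$ plays the role of the final direction. For restricted partitions, which correspond to one ball per row, the initial and final directions are computed by the roof and base algorithms of \cite{KLMW,AKT}; see also \cite{JL}. What we add is an explicit pairing rule for arbitrary row sizes in arbitrary order. Our proof of \eqref{eq:main} is direct, and uses neither path models nor \eqref{eq:MV}.

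Section~\ref{sec:prelim} collects the background on Demazure operators. In Section~\ref{sec:queues} we describe the pairing algorithm in terms of strands and define the winding word. Section~\ref{sec:collapse} determines how the statistics change when balls move between adjacent columns and when the bottom row is removed. We prove \eqref{eq:main} and its consequences in Section~\ref{sec:formulas}, and treat arbitrary affine permutations in Section~\ref{sec:general}.

\section{Preliminaries on compositions and Demazure operators}\label{sec:prelim}

Fix $n\ge2$, and let $\NN=\{0,1,2,\dots\}$. We write each integer as $z=\bar z+n\,\omega(z)$ with $\bar z\in[n]$, and call $\bar z$ its \emph{column} and $\omega(z)$ its \emph{winding number}. Partitions with at most $n$ parts are regarded as elements of $\NN^n$.

\subsection{Compositions and affine permutations}

For $\gamma\in\NN^n$, let $\gamma^+$ be its weakly decreasing rearrangement, let $\rev(\gamma)$ be its reverse, and put $N(\gamma)=\sum_i\binom{\gamma_i}2$. The integers $i+n\gamma_i$ for $i\in[n]$ are the \emph{beads} of $\gamma$. Adding $1$ to every bead gives
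\[
\phi\gamma=(\gamma_n+1,\gamma_1,\dots,\gamma_{n-1}).
\]
For $i\in[n-1]$, let $s_i*\gamma$ and $s_i\circ\gamma$ be obtained by sorting the entries $\gamma_i,\gamma_{i+1}$ into weakly increasing and weakly decreasing order, respectively.

\begin{defn}[Bruhat order]
We write $\mu\preceq\gamma$ if $\mu^+=\gamma^+$ and
\[
\#\{a\le j:\mu_a\ge c\}\ \ge\ \#\{a\le j:\gamma_a\ge c\}\qquad\text{for all }j\in[n],\ c\ge1.
\]
Among the rearrangements of a partition $\lambda$, the least is $\lambda$ and the greatest is $\rev(\lambda)$.
\end{defn}

\begin{lemma}\label{lem:bruhat}
We have $s_i\circ\mu\preceq\mu\preceq s_i*\mu$. Moreover, $\mu\preceq s_i*\gamma$ if and only if $s_i\circ\mu\preceq\gamma$.
\end{lemma}

\begin{proof}
For fixed $c$, let $r_\mu(j)=\#\{a\le j:\mu_a\ge c\}$. Sorting changes only $r_\mu(i)$. The operation $s_i\circ$ raises it to $\min(r_\mu(i-1)+1,r_\mu(i+1))$, and $s_i*$ lowers it to $\max(r_\mu(i-1),r_\mu(i+1)-1)$. This gives the first claim. It also shows that, for $\mu^+=\gamma^+$, each side of the equivalence holds exactly when $r_\mu(j)\ge r_\gamma(j)$ for all $c$ and all $j\ne i$.
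\end{proof}

An \emph{affine permutation} is a bijection $w$ of $\ZZ$ with $w(z+n)=w(z)+n$. We record it by its window $[w(1),\dots,w(n)]$. The group of affine permutations is generated by the shift $\phi\colon z\mapsto z+1$, of length zero, and the reflections $s_i$ for $i\in\ZZ/n\ZZ$, where $s_i$ exchanges $i+mn$ and $i+1+mn$ for all $m$. We have $s_iw>w$ if and only if $w^{-1}(i)<w^{-1}(i+1)$. The \emph{Demazure product} is the associative product for which $\phi^{\pm1}*w=\phi^{\pm1}w$ and $s_i*w$ is the longer of $w$ and $s_iw$.

Call $w$ \emph{positive} if its window has positive entries. These entries are then the beads of a composition $\gamma(w)\in\NN^n$. For $i\in[n-1]$ and $\gamma=\gamma(w)$, we have $s_iw>w$ exactly when either $\gamma_i>\gamma_{i+1}$, or $\gamma_i=\gamma_{i+1}$ and the bead in column $i$ precedes the bead in column $i+1$ in the window. Thus
\begin{equation}\label{eq:gammaw}
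\gamma(s_i*w)=s_i*\gamma(w),\qquad \gamma(\phi w)=\phi\gamma(w).
\end{equation}
If $w\ne\mathrm{id}$ is positive and $s_iw>w$ for all $i\in[n-1]$, then $\gamma(w)$ is a nonzero partition, so $\phi^{-1}w$ is positive. It follows that the positive affine permutations are exactly the Demazure products of $\phi,s_1,\dots,s_{n-1}$. In particular, every $\gamma\in\NN^n$ is obtained from $0$ by the operations $\phi$ and $s_i*$.

\subsection{Demazure operators of level $k$}

We work in $\ZZ[q^{\pm1}][x_1^{\pm1},\dots,x_n^{\pm1}]$, and put $x_z=q^{-\omega(z)}x_{\bar z}$ for all $z\in\ZZ$. Let $\Phi$ be the $\ZZ[q^{\pm1}]$-algebra automorphism $x_z\mapsto x_{z+1}$. For $i\in[n-1]$ and $k\in\ZZ$, define
\[
\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}},\qquad \Phi_kf=x_1^k\,\Phi f .
\]
Note that $\Phi_k^r=(x_1\cdots x_r)^k\Phi^r$. The $\pi_i$ are idempotent and satisfy the braid relations. Also $\Phi_k\pi_i=\pi_{i+1}\Phi_k$ for $i\le n-2$, and $\Phi_k^2\pi_{n-1}=\pi_1\Phi_k^2$. These are the defining relations of the Demazure product, so there are operators $D^{(k)}_w$ with
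\[
D^{(k)}_{s_i}=\pi_i\quad(i\in[n-1]),\qquad D^{(k)}_\phi=\Phi_k,\qquad D^{(k)}_vD^{(k)}_w=D^{(k)}_{v*w}.
\]
We will use the following operator identities, both immediate from the definition of $\pi_i$:
\begin{equation}\label{eq:pi}
\pi_i\,x_i^m=\sum_{j=0}^{m-1}x_i^{m-j}x_{i+1}^j+x_{i+1}^m\,\pi_i\quad(m\ge0),\qquad\qquad \pi_i\,x_{i+1}\,\pi_i=0.
\end{equation}

\begin{defn}
For $\gamma\in\NN^n$, set $D^{(k)}_\gamma=D^{(k)}_w$, where the window of $w$ lists the beads of $\gamma$ in decreasing order. Equivalently, with $\pi_{w_0}$ the operator of the longest element of $S_n$,
\begin{equation}\label{eq:rec}
D^{(k)}_0=\pi_{w_0},\qquad D^{(k)}_{s_i*\gamma}=\pi_iD^{(k)}_\gamma,\qquad D^{(k)}_{\phi\gamma}=\Phi_kD^{(k)}_\gamma .
\end{equation}
\end{defn}

Clearly $D^{(0)}_w(1)=1$ for all $w$. By \cite{San}, $q^{N(\gamma)}D^{(1)}_\gamma(1)=E_\gamma(x;q,0)$, and this equals $P_\lambda(x;q,0)$ when $\gamma=\rev(\lambda)$. More generally, the polynomials
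\begin{equation}\label{eq:gendem}
D^{(\ell)}_{v_\ell}D^{(\ell-1)}_{v_{\ell-1}}\cdots D^{(1)}_{v_1}(1),\qquad v_1,\dots,v_\ell\text{ positive},
\end{equation}
are, up to monomial factors, the characters of the \emph{generalized Demazure crystals} of $\widehat{\mathfrak{sl}}_n$ \cite{LLM,Naoi}. The dictionary is given in \cite[Section 2.2]{BMP}, with $q$ inverted. The Demazure characters of level $\ell$ are the polynomials $D^{(\ell)}_w(x^\mu)$, for partitions $\mu$ with $\mu_1\le\ell$. They have the form \eqref{eq:gendem} because $x^\mu=\Phi_{\mu_1}\cdots\Phi_{\mu_n}(1)$.

\begin{defn}
For $\gamma\in\NN^n$ and a partition $\nu$, let $\gamma\oplus\nu$ be obtained by adding $n\nu_j$ to the $j$-th largest bead of $\gamma$, for each $j$. In other words, we add $\nu_j$ to the $j$-th largest entry, ranking equal entries from right to left.
\end{defn}

\begin{lemma}\label{lem:oplus}
The map $\gamma\mapsto\gamma\oplus\nu$ commutes with $\phi$ and with each $s_i*$. Moreover, $D^{(k)}_\gamma D^{(k)}_{\rev(\nu)}=D^{(k)}_{\gamma\oplus\nu}$.
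\end{lemma}

\begin{proof}
The map preserves the ranking of the beads and clearly commutes with $\phi$. The bead in column $i$ exceeds the bead in column $i+1$ exactly when $\gamma_i>\gamma_{i+1}$. In this case $s_i*$ applies $s_i$ to the beads of both $\gamma$ and $\gamma\oplus\nu$, without changing their ranks. Otherwise it fixes both. The operator identity holds for $\gamma=0$, since $0\oplus\nu=\rev(\nu)$ is fixed by every $s_i*$. It follows for all $\gamma$ by \eqref{eq:rec}.
\end{proof}

\section{Twisted multiline queues and winding words}\label{sec:queues}

Let $\alpha=(\alpha_1,\dots,\alpha_L)$ with $0\le\alpha_h\le n$, and let $\lambda$ be the partition with parts $\lambda_j=\#\{h:\alpha_h\ge j\}$. A \emph{twisted multiline queue} of type $\alpha$ is a tuple $M=(B_1,\dots,B_L)$ of subsets of $[n]$ with $|B_h|=\alpha_h$. We draw it on a cylinder with $n$ columns, with $B_h$ the set of balls in the $h$-th row from the bottom. The set of these queues is $\GMLQ(\alpha,n)$, and $x^M=\prod_h\prod_{b\in B_h}x_b$.

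\subsection{Strands and the major index}

We lift the pairing lines to the universal cover of the cylinder. A \emph{frame} is a tuple $z=(z_1,\dots,z_n)$ of integers in distinct columns. We think of $z_j$ as the position of \emph{strand} $j$.

\begin{defn}[Pairing steps]
Let $B\subseteq[n]$ with $|B|=r$. The \emph{downward step} $\dn_B$ moves the strands of a frame one at a time. A column is \emph{free} until a strand stops in it.
\begin{enumerate}
\item \textbf{Particle phase.} For $j=1,\dots,r$, strand $j$ moves weakly right to the nearest free column in $B$.
\item \textbf{Anti-particle phase.} For $j=n,\dots,r+1$, strand $j$ moves weakly left to the nearest free column not in $B$.
\end{enumerate}
The \emph{upward step} $\up_B$ is defined in the same way, with left and right exchanged.
\end{defn}

Each strand moves by less than $n$. Both steps commute with adding a multiple of $n$ to any one entry of the frame.

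\begin{lemma}\label{lem:step}
Let $|B|=r$ and $y'=\up_B(y)$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_jy'_j=\sum_jy_j$, and hence $\sum_j\omega(y'_j)=\sum_j\omega(y_j)$.
\item Exchanging $y_j$ and $y_{j+1}$ does not affect $y'_m$ for $m\ne j,j+1$.
\item If $y$ is strictly decreasing, then so is $y'+n(1^r,0^{n-r})$.
\end{enumerate}
By reflection, (i) and (ii) also hold for $\dn_B$.
\end{lemma}

\begin{proof}
If $r\in\{0,n\}$, no strand moves, so let $0<r<n$. The column $\bar y'_r$ is free until the end of the particle phase, so no particle strand crosses its left side. Likewise, no anti-particle strand crosses the right side of the column $\bar y'_{r+1}$.

(i) One strand starts and one strand stops in each column. So the net number of strands crossing from a column to the next one on its right is the same for all columns. By the two observations above, this number is both nonnegative and nonpositive.

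(ii) If $j=r$, the two strands are the last of their phases. Otherwise they move consecutively in the same phase. If their nearest free columns differ, each takes its own. If not, they take that column and the next free one. In both cases the two columns taken do not depend on the order.

(iii) For $j<r$, the position $y'_{j+1}\le y_{j+1}<y_j$ was available to strand $j$, so $y'_j>y'_{j+1}$. The case $j>r$ is symmetric. It remains to show that $a=y'_r+n$ exceeds $c=y'_{r+1}$. If not, then
\[
y_r<a<c<y_{r+1}+n<y_r+n,
\]
so the columns of $a,a+1,\dots,c$ form an arc $J$ that does not contain $\bar y_r$. By the two observations, the $|J|$ strands that start in $J$ all stop in $J$. Strand $r$ starts outside $J$ and also stops in $J$, a contradiction.
\end{proof}

\begin{defn}[Projection and major index]\label{def:maj}
For $M\in\GMLQ(\alpha,n)$, put $z^{(L+1)}=(1,\dots,n)$ and $z^{(h)}=\dn_{B_h}(z^{(h+1)})$ for $h=L,\dots,1$. The \emph{projection} $\pp(M)\in\NN^n$ has the entry $\lambda_j$ in the column of $z^{(1)}_j$, for each $j$. The \emph{major index} and the \emph{weight} are
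\[
\maj_G(M)=\sum_{h=1}^L\sum_{j=1}^{\alpha_h}\Bigl(\omega\bigl(z^{(1)}_j\bigr)-\omega\bigl(z^{(h)}_j\bigr)\Bigr),\qquad \wt(M)=q^{\maj_G(M)-N(\lambda)}x^M .
\]
For $\gamma^+=\lambda$, we put $\cQ_\alpha(\gamma)=\{M\in\GMLQ(\alpha,n):\pp(M)\preceq\gamma\}$.
\end{defn}

\begin{lemma}\label{lem:agree}
The word $\pp(M)$ and the number $\maj_G(M)$ are those defined in \cite{MV}. They do not change if $z^{(L+1)}$ is replaced by any other frame.
\end{lemma}

\begin{proof}
In \cite{MV}, the balls of the top row are labeled $L$ and its vacancies $L-1$. To label row $h$, one lists the sites of row $h+1$ by weakly decreasing label, breaking ties from left to right, and applies $\dn_{B_h}$ to the list. Particle strands keep their labels, and anti-particle strands lose $1$. A strand leaving a site with label $c$ contributes $c-h$ times the change in its winding number to the major index. The projection is the word of labels in row $1$.

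By Lemma~\ref{lem:step}(i) and (ii), exchanging two neighbors with equal labels in the list changes neither the new labels nor the total contribution. So ties may be broken in any way. Put $\lambda^{(h)}_j=\#\{g\ge h:\alpha_g\ge j\}$, which is weakly decreasing in $j$. Whatever the starting frame, it follows by downward induction that $z^{(h)}$ is an allowed list for row $h$, and that strand $j$ has label $h-1+\lambda^{(h)}_j$ there. For $h=1$ this label is $\lambda_j$. The total contribution is
\[
\sum_{h=1}^{L-1}\sum_{j=1}^n\lambda_j^{(h+1)}\Bigl(\omega\bigl(z_j^{(h)}\bigr)-\omega\bigl(z_j^{(h+1)}\bigr)\Bigr),
\]
which telescopes to the sum in Definition~\ref{def:maj}.
\end{proof}

Write $M+r$ for the queue obtained by moving all balls $r$ columns to the right, cyclically. By Lemma~\ref{lem:agree} we may use the frames $z^{(h)}+(r,\dots,r)$ for $M+r$. Thus $\pp(M+r)$ is the rotation of $\pp(M)$ by $r$. Definition~\ref{def:maj} also gives
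\[
q^{\maj_G(M)}\frac{x^M}{x^{\pp(M)}}=\prod_{h=1}^L\prod_{j=1}^{\alpha_h}\frac{x_{z_j^{(h)}}}{x_{z_j^{(1)}}},
\]
and therefore
\begin{equation}\label{eq:rotate}
q^{\maj_G(M+r)}\frac{x^{M+r}}{x^{\pp(M+r)}}=\Phi^r\Bigl(q^{\maj_G(M)}\frac{x^M}{x^{\pp(M)}}\Bigr).
\end{equation}

\subsection{The winding word}

\begin{defn}[Winding word]\label{def:kappa}
For $M\in\GMLQ(\alpha,n)$, put $y^{(0)}=(n,\dots,1)$ and $y^{(h)}=\up_{B_h}(y^{(h-1)})$ for $h=1,\dots,L$. The \emph{winding word} $\kappa(M)$ has the entry $\lambda_j+\omega(y_j^{(L)})$ in the column of $y_j^{(L)}$, for each $j$.
\end{defn}

Thus each strand climbs the queue carrying a counter. The counter gains $1$ at every ball where the strand stops. It gains $1$ when the strand wraps to the right, and loses $1$ when it wraps to the left. The winding word lists the counters at the top.

\begin{example}
Let $n=4$ and $M=(\{2,3\},\{1,4\},\{2,3,4\})$, an example from \cite{MV}. Here $\lambda=(3,3,1,0)$, and the frames are as follows.
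\[
\begin{array}{c|c|c|c}
h&B_h&z^{(h)}&y^{(h)}\\\hline
3&\{2,3,4\}&(2,3,4,1)&(0,-1,6,5)\\
2&\{1,4\}&(4,5,2,-1)&(1,0,7,2)\\
1&\{2,3\}&(6,7,0,-3)&(3,2,4,1)
\end{array}
\]
We read off $\pp(M)=(0,3,3,1)$, $\maj_G(M)=2$, and $\kappa(M)=(1,2,2,2)$. Unlike $\pp(M)$, the winding word need not be a rearrangement of $\lambda$.
\end{example}

\begin{lemma}\label{lem:beads}
Put $p^{(0)}=(n,\dots,1)$ and $p^{(h)}=\up_{B_h}(p^{(h-1)})+n(1^{\alpha_h},0^{n-\alpha_h})$. Then $p^{(L)}=y^{(L)}+n\lambda$, and $p^{(h)}$ lists the beads of $\kappa(B_1,\dots,B_h)$ in decreasing order. Moreover, $\kappa(M)\in\NN^n$ and $|\kappa(M)|=|\lambda|$. If $L=1$, then $\kappa(M)$ is the indicator vector of $B_1$.
\end{lemma}

\begin{proof}
By induction, $p^{(h)}_j=y^{(h)}_j+n\,\#\{g\le h:\alpha_g\ge j\}$, and these are the required beads. They decrease in $j$ by Lemma~\ref{lem:step}(iii). They are positive because $p_j^{(h)}\ge p_j^{(h-1)}$. Lemma~\ref{lem:step}(i) gives $|\kappa(M)|=|\lambda|$. Finally, $\up_B(n,\dots,1)$ lists $B$ and then $[n]\setminus B$, each in decreasing order, so no strand wraps in the first step.
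\end{proof}

\section{Leftward collapsing on twisted multiline queues}\label{sec:collapse}

\subsection{Moving balls between adjacent columns}

Fix $i\in[n-1]$. We recall the crystal operators behind the leftward collapsing of \cite{MV}.

\begin{defn}[Strings]
A row $B$ has sign $+$ if $B\cap\{i,i+1\}=\{i\}$, and sign $-$ if $B\cap\{i,i+1\}=\{i+1\}$. Otherwise it is \emph{neutral}. Read the signs from top to bottom, and match them as parentheses, with $-$ opening and $+$ closing. The unmatched signs form a word $+\cdots+-\cdots-$. The operator $e_i$ changes the highest unmatched $-$ to $+$ by moving a ball. The operator $f_i$ changes the lowest unmatched $+$ to $-$. Each is undefined if there is no such sign.

An \emph{$i$-string} is a maximal sequence $M_0,\dots,M_m$ with $M_{j+1}=f_iM_j$. We call $M_0$ its \emph{head} and $M_m$ its \emph{tail}, and write $e_i^\star M_j=M_0$.
\end{defn}

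Call a frame \emph{ordered} if its strand in column $i$ has a smaller index than its strand in column $i+1$. Exactly one of the frames $z$ and $s_iz=(s_iz_1,\dots,s_iz_n)$ is ordered, and we denote it by $\theta z$. Since $i<n$, the map $s_i$ preserves winding numbers.

\begin{lemma}\label{lem:local}
Let $z$ be a frame.
\begin{enumerate}[label=(\alph*)]
\item If $B$ has sign $+$, then $\dn_B(z)$ is ordered.
\item If $B$ has sign $-$, then $\dn_B(\theta z)=\dn_B(z)$ and $\dn_{s_iB}(\theta z)=s_i\dn_B(z)$.
\item If $B$ is neutral, then $\dn_B(\theta z)=\theta\,\dn_B(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Particle strands have smaller indices than anti-particle strands.

(b) Column $i$ has no ball and column $i+1$ has no vacancy. So it makes no difference to a strand in which of the two it starts, and $\dn_B(s_iz)=\dn_B(z)$. For the second identity we may therefore assume that $z$ is ordered, with strands $a<b$ in columns $i$ and $i+1$. Compare the runs of $\dn_B$ and $\dn_{s_iB}$ on $z$. Every particle strand other than $b$ meets the balls in the same order in both runs, up to $s_i$. If $b$ is a particle strand, then $a$ has moved before it, so the ball in columns $i,i+1$ is already taken in both runs. Hence all particle strands stop at corresponding positions. The same argument applies to the anti-particle phase, with $a$ and $b$ exchanged.

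(c) The substitution $z_j\mapsto 2i+1-z_{n+1-j}$ exchanges the roles of the two phases and commutes with $\theta$. We may thus assume that $i,i+1\in B$. Let $z$ be ordered, with strands $a<b$ in columns $i$ and $i+1$. It suffices to show that $\dn_B(z)$ is ordered, and that $\dn_B(s_iz)$ is either $\dn_B(z)$ or $s_i\dn_B(z)$.

The anti-particle strands stop outside the two columns, at the same positions in both runs. Every particle strand, except the one starting in column $i+1$, reaches column $i$ before column $i+1$. In the run on $z$ the exception is $b$, and column $i$ is taken once $a$ has moved. So column $i$ is taken first, and $\dn_B(z)$ is ordered.

If $a>|B|$, or if column $i$ is taken before $a$ moves, then it makes no difference to $a$ and $b$ in which of the two columns they start. Then $\dn_B(s_iz)=\dn_B(z)$. Otherwise both columns are free when $a$ moves, and $a$ stays where it is. This leaves column $i+1$ free in the run on $z$, and column $i$ in the run on $s_iz$. In each run $b$ starts in that column. All later strands therefore make the same choices up to $s_i$, and $\dn_B(s_iz)=s_i\dn_B(z)$.
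\end{proof}

Along a string, the projection can change only at the head, and the winding word only at the tail.

\begin{prop}\label{prop:string}
Let $M_0,\dots,M_m$ be an $i$-string.
\begin{enumerate}[label=(\roman*)]
\item There is a monomial $g$, symmetric in $x_i$ and $x_{i+1}$, with $\wt(M_j)=g\,x_i^{m-j}x_{i+1}^j$ for all $j$.
\item $\pp(M_j)=\pp(M_m)$ for $j\ge1$, and $\pp(M_0)=s_i\circ\pp(M_m)$.
\item $\kappa(M_j)=\kappa(M_0)$ for $j<m$, and $\kappa(M_m)=s_i*\kappa(M_0)$.
\item The set $\cQ_\alpha(\gamma)$ contains none of the string, only its head, or all of it. The set $\cQ_\alpha(s_i*\gamma)$ is the union of the $i$-strings whose heads lie in $\cQ_\alpha(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z^{(L+1)},\dots,z^{(1)}$ be the frames of $M_j$. Let $h$ be the row of its highest unmatched $-$, with $h=0$ if $j=0$. The nearest signed row above row $h$, if there is one, has sign $+$, since a $-$ there would be unmatched. The starting frame is ordered, so $z^{(h+1)}$ is ordered by Lemma~\ref{lem:local}(a) and (c). In particular, the bottom frame of $M_0$ is ordered.

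Now let $j\ge1$. By Lemma~\ref{lem:local}(a) and (b), the frame of $M_{j-1}$ in row $h$ is $s_iz^{(h)}=\theta z^{(h)}$. By (c), its frames continue to be the images under $\theta$ of those of $M_j$ through the neutral rows below. The next signed row, if there is one, has sign $-$, since row $h$ is unmatched. By (b), the frames agree from that row on. Such a row exists when $j\ge2$.

Thus corresponding frames of $M_j$ and $M_{j-1}$ agree up to $s_i$, and $\maj_G$ is constant on the string. This proves (i), because $M_0$ has $m$ more balls in column $i$ than in column $i+1$. We have also shown that $M_1,\dots,M_m$ share a bottom frame, and that the bottom frame of $M_0$ is the image under $\theta$ of that of $M_m$. Since $\lambda$ is weakly decreasing, this proves (ii). Part (iv) follows from (ii) and Lemma~\ref{lem:bruhat}.

For (iii), rotate the queues by $180^\circ$. The map $z\mapsto n+1-z$ turns the frames $y^{(h)}$ into the downward frames of the rotated queue, and the rotations of $M_m,\dots,M_0$ form an $(n-i)$-string. By the previous paragraph, the top frame $y$ of $M_0$ is also that of $M_j$ for $j<m$. The top frame of $M_m$ is whichever of $y$ and $s_iy$ has the strand of smaller index in column $i+1$. So $\kappa(M_m)$ agrees with $\kappa(M_0)$ up to exchanging entries $i$ and $i+1$. By Lemma~\ref{lem:beads}, its bead in column $i+1$ exceeds its bead in column $i$, which means that $\kappa(M_m)_i\le\kappa(M_m)_{i+1}$.
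\end{proof}

\subsection{Removing the bottom row}

Let $L\ge1$, $r=\alpha_1$, and $\beta=(\alpha_2,\dots,\alpha_L)$. Put $C=\{n-r+1,\dots,n\}$.

\begin{lemma}\label{lem:nowrap}
Apply $\dn_C$ to a frame with entries in $[n]$. Then no strand wraps. Each particle strand either stays where it is or goes to the leftmost free column of $C$. Each anti-particle strand either stays or goes to the rightmost free column of $[n]\setminus C$.
\end{lemma}

\begin{proof}
Consider the particle phase, and let $c$ be the leftmost free column of $C$. By induction, every taken column to the right of $c$ was taken by a strand that started there. So a strand starting to the right of $c$ finds its own column free, and any other strand stops at $c$. The anti-particle phase is symmetric.
\end{proof}

For $K\in\GMLQ(\beta,n)$, let $(C,K)$ be the queue with the row $C$ placed under $K$, and define
\[
R(K)=(C,K)+r.
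\]
This is a bijection from $\GMLQ(\beta,n)$ to the queues of type $\alpha$ with bottom row $[r]$.

\begin{prop}\label{prop:peel}
Let $\delta=\phi^{-r}\lambda=(\lambda_{r+1},\dots,\lambda_n,\lambda_1-1,\dots,\lambda_r-1)$.
\begin{enumerate}[label=(\roman*)]
\item $\kappa(R(K))=\phi^r\kappa(K)$ for every $K$.
\item $R$ restricts to a bijection from $\cQ_\beta(\delta)$ to $\cQ_\alpha(\lambda)$.
\item $\wt(R(K))=x_1\cdots x_r\,\Phi^r(\wt(K))$ for $K\in\cQ_\beta(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For the bottom row $[r]$, Lemma~\ref{lem:beads} gives $p^{(1)}=(n+r,\dots,1+r)$. The rest of the computation is that for $K$, translated by $r$.

(ii) A queue in $\cQ_\alpha(\lambda)$ has projection $\lambda$. Its bottom row is then $[r]$, since $\lambda_r>\lambda_{r+1}$ when $0<r<n$. So we must show that $\pp(K)\preceq\delta$ if and only if
\begin{equation}\label{eq:target}
\pp(C,K)=(\lambda_{r+1},\dots,\lambda_n,\lambda_1,\dots,\lambda_r).
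\end{equation}
Let $U_m$ be the set of columns of strands $1,\dots,m$ in the bottom frame of $K$. Let $V_m$ be the set of their columns after the step $\dn_C$. Put
\[
C_m=\{n-r+1,\dots,n-r+m\}\quad(m\le r),\qquad C_m=[m-r]\cup C\quad(m\ge r).
\]
By Lemma~\ref{lem:nowrap}, for $m\le r$ we have $V_m=C_m$ if and only if $U_m\subseteq[n-r+m]$. Applying the lemma to strands $m+1,\dots,n$, for $m\ge r$ we have $V_m=C_m$ if and only if $U_m\supseteq[m-r]$. In both cases,
\begin{equation}\label{eq:gale}
V_m=C_m\iff|U_m\cap[j]|\ge|C_m\cap[j]|\ \text{ for all }j\in[n].
\end{equation}
The level sets $\{a:\mu_a\ge c\}$ of the words $\mu=\pp(K)$ and $\mu=\delta$ are $U_m$ and $C_m$, where $m$ runs over the parts of $\beta$. The level sets of the two sides of \eqref{eq:target} are $V_m$ and $C_m$, where $m$ runs over the parts of $\alpha$. Since $V_r=C_r$ always holds, \eqref{eq:gale} gives the equivalence.

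(iii) By Lemma~\ref{lem:nowrap}, $\maj_G(C,K)=\maj_G(K)$. By \eqref{eq:target}, $x^{(C,K)}/x^{\pp(C,K)}=x^K/x^\delta$. So \eqref{eq:rotate} gives
\[
q^{\maj_G(R(K))}\,x^{R(K)}/x^\lambda=\Phi^r\bigl(q^{\maj_G(K)}x^K/x^\delta\bigr).
\]
For every $\gamma$ we have $N(\phi\gamma)=N(\gamma)+\gamma_n$, and hence $q^{-N(\phi\gamma)}x^{\phi\gamma}=\Phi_1(q^{-N(\gamma)}x^\gamma)$. Iterating gives $q^{-N(\lambda)}x^\lambda=x_1\cdots x_r\,\Phi^r(q^{-N(\delta)}x^\delta)$. Multiplying this by the displayed identity proves (iii).
\end{proof}

\subsection{Invariance under twisting}

The symmetric group acts on the rows through involutions $\sigma_h$, which exchange the cylindrically unmatched balls between rows $h$ and $h+1$ \cite{AGS,MV}. The map $\sigma_h$ involves only these two rows, preserves $x^M$, and commutes with $M\mapsto M+r$. It is the combinatorial $R$-matrix of \cite{NY}, so it also commutes with all $e_i$ and $f_i$. The next result is not needed below, but it shows that the action preserves every term of \eqref{eq:main}.

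\begin{prop}
For every twisted multiline queue $M$ and every $h$, we have $\kappa(\sigma_hM)=\kappa(M)$.
\end{prop}

\begin{proof}
We use induction on $L$, and then on the sum of the column numbers of the balls. Suppose that some $e_iM$ is defined. The claim holds for $e_i^\star M$, and it follows for $M$ by Proposition~\ref{prop:string}(iii).

Otherwise no $e_i$ is defined on $M$ or on $\sigma_hM$, so both have left-justified bottom rows. If $h\ge2$, then $M=R(K)$ and $\sigma_hM=R(\sigma_{h-1}K)$, and Proposition~\ref{prop:peel}(i) applies. If $h=1$, Lemma~\ref{lem:beads} lets us discard the rows above the second. For a queue $R(K)$ with two rows, $\kappa(K)$ is an indicator vector, so $\phi^r\kappa(K)$ counts the balls in each column of $R(K)$. These counts are preserved by $\sigma_1$.
\end{proof}

\section{Formulas for affine Demazure characters}\label{sec:formulas}

\subsection{Raising the level}

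\begin{theorem}\label{thm:main}
Let $\gamma\in\NN^n$ and $\lambda=\gamma^+$, and let $\alpha$ be a composition whose nonzero parts rearrange to $\lambda'$. For every $k\in\ZZ$,
\[
D^{(k+1)}_\gamma=q^{-N(\lambda)}\sum_{\substack{M\in\GMLQ(\alpha,n)\\\pp(M)\preceq\gamma}}q^{\maj_G(M)}\,x^M\,D^{(k)}_{\kappa(M)} .
\]
\end{theorem}

\begin{proof}
Write $G_{\alpha,\gamma}=\sum_{M\in\cQ_\alpha(\gamma)}\wt(M)D^{(k)}_{\kappa(M)}$ for the right side. We use induction on $L$, and then on $\gamma$ in the Bruhat order. If $L=0$, both sides equal $\pi_{w_0}$.

Let $L\ge1$ and $\gamma=\lambda$. By Proposition~\ref{prop:peel} and \eqref{eq:rec},
\[
G_{\alpha,\lambda}=\sum_{K\in\cQ_\beta(\delta)}x_1\cdots x_r\,\Phi^r(\wt(K))\;\Phi_k^r\,D^{(k)}_{\kappa(K)}=\Phi_{k+1}^r\,G_{\beta,\delta}.
\]
By induction, this equals $\Phi_{k+1}^rD^{(k+1)}_\delta=D^{(k+1)}_\lambda$.

If $\gamma\ne\lambda$, then $\gamma=s_i*\eta$ for some $i$ and some $\eta\prec\gamma$. By \eqref{eq:rec} and induction, it suffices to prove that $\pi_iG_{\alpha,\eta}=G_{\alpha,\gamma}$. As in Kashiwara's proof of the Demazure character formula \cite{Kas}, we work one string at a time. For an $i$-string $M_0,\dots,M_m$, Proposition~\ref{prop:string}(i) and (iii), together with \eqref{eq:pi} and \eqref{eq:rec}, give
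\[
\pi_i\,\wt(M_0)\,D^{(k)}_{\kappa(M_0)}=\sum_{j=0}^m\wt(M_j)\,D^{(k)}_{\kappa(M_j)} .
\]
Since $\pi_i^2=\pi_i$, the right side is unchanged by left multiplication by $\pi_i$. So whether $\cQ_\alpha(\eta)$ contains only the head or the whole string, $\pi_i$ turns its contribution into the sum over the whole string. Proposition~\ref{prop:string}(iv) completes the proof.
\end{proof}

\begin{example}\label{ex:two}
Let $n=2$, $\gamma=(0,2)$, and $\alpha=(1,1)$. There are four queues.
\[
\begin{array}{c|cccc}
M&(\{1\},\{1\})&(\{1\},\{2\})&(\{2\},\{1\})&(\{2\},\{2\})\\\hline
q^{\maj_G(M)}x^M&x_1^2&qx_1x_2&x_1x_2&x_2^2\\
\pp(M)&20&20&02&02\\
\kappa(M)&20&11&20&02
\end{array}
\]
The theorem reads $qD^{(k+1)}_{02}=(x_1^2+x_1x_2)D^{(k)}_{20}+qx_1x_2D^{(k)}_{11}+x_2^2D^{(k)}_{02}$. For $k=0$, applying it to $1$ gives $P_{(2)}(x;q,0)=x_1^2+(1+q)x_1x_2+x_2^2$. For $k=1$ we get
\begin{align*}
q^2D^{(2)}_{02}(1)&=(x_1^2+x_1x_2)(x_1^2+qx_1x_2)+q^2x_1^2x_2^2+x_2^2\bigl(x_1^2+(1+q)x_1x_2+x_2^2\bigr)\\
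&=s_{4}+q\,s_{31}+q^2s_{22},
\end{align*}
the modified Hall--Littlewood polynomial of shape $(2,2)$.
\end{example}

\subsection{Towers of queues}

A \emph{twisting} is a choice, for each $s\ge1$ and each partition $\lambda$, of a rearrangement $\alpha(s,\lambda)$ of $\lambda'$. We fix an arbitrary twisting for the rest of the paper, and write $\cQ^{(s)}(\gamma)=\cQ_{\alpha(s,\gamma^+)}(\gamma)$.

\begin{defn}[Towers]
Let $\gamma\in\NN^n$, and let $\nu^{(1)},\dots,\nu^{(\ell-1)}$ be partitions. A \emph{tower} of type $(\gamma;\nu^{(\ell-1)},\dots,\nu^{(1)})$ is a sequence $T=(M^{(\ell)},\dots,M^{(1)})$ with $M^{(s)}\in\cQ^{(s)}(\gamma^{(s)})$, where
\[
\gamma^{(\ell)}=\gamma,\qquad\gamma^{(s)}=\kappa(M^{(s+1)})\oplus\nu^{(s)}\quad(s<\ell).
\]
Its weight is $\wt(T)=\prod_s\wt(M^{(s)})$, which we write as $q^{\deg(T)}x^{\mu(T)}$. We stack the queues with $M^{(\ell)}$ at the bottom. The \emph{row word} of $T$ lists the columns of the balls, by rows from bottom to top and from left to right in each row. We call $T$ a \emph{lattice tower} if no prefix of its row word has more letters $i+1$ than letters $i$, for any $i$.
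\end{defn}

\begin{theorem}\label{thm:towers}
With $T$ ranging over the towers of type $(\gamma;\nu^{(\ell-1)},\dots,\nu^{(1)})$,
\[
D^{(\ell)}_\gamma D^{(\ell-1)}_{\rev(\nu^{(\ell-1)})}\cdots D^{(1)}_{\rev(\nu^{(1)})}(1)=\sum_T\wt(T).
\]
If $\gamma$ is weakly increasing, this polynomial equals $\sum_{T\text{ lattice}}q^{\deg(T)}s_{\mu(T)}(x_1,\dots,x_n)$.
\end{theorem}

When all the $\nu^{(s)}$ are zero, the first statement is \eqref{eq:level}.

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:oplus},
\[
D^{(s)}_{\eta}D^{(s-1)}_{\rev(\nu)}=\sum_{M\in\cQ^{(s)}(\eta)}\wt(M)\,D^{(s-1)}_{\kappa(M)\oplus\nu}.
\]
Use this for $s=\ell,\dots,2$, and then use Theorem~\ref{thm:main} with $k=0$. This proves the first statement.

For the second, let $e_i$ and $f_i$ act on the whole stack. These are the usual crystal operators on a tensor product of columns. Each connected component contains exactly one stack with a lattice row word, and its character is the corresponding Schur polynomial; see \cite{BS}. It is therefore enough to show that the operators send towers to towers of the same degree. An operator acts on the stack by acting on a single queue $M^{(s)}$. By Proposition~\ref{prop:string}, it preserves the degree and the partitions $(\gamma^{(s')})^+$ for all $s'$. We need only check the Bruhat conditions on $M^{(s)}$ and $M^{(s-1)}$. Recall from Lemma~\ref{lem:oplus} that $\oplus$ commutes with $s_i*$.

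Suppose that $f_i$ acts on $M^{(s)}$. Then $\gamma^{(s-1)}$ is unchanged or replaced by $s_i*\gamma^{(s-1)}$, so the condition on $M^{(s-1)}$ persists. The word $\pp(M^{(s)})$ can change only if $M^{(s)}$ is a head. In that case $M^{(s+1)}$, if it exists, is a tail, since otherwise the stack would have a lower unmatched $+$. Hence $s_i*\gamma^{(s)}=\gamma^{(s)}$, which for $s=\ell$ holds by hypothesis. So $\cQ^{(s)}(\gamma^{(s)})$ is a union of $i$-strings.

Suppose that $e_i$ acts on $M^{(s)}$. Then $\pp(M^{(s)})$ weakly decreases, so the condition on $M^{(s)}$ persists. The word $\gamma^{(s-1)}$ can change only if $M^{(s)}$ is a tail, and its new value $\eta$ then satisfies $s_i*\eta=\gamma^{(s-1)}$. In that case $M^{(s-1)}$ is a head, since otherwise the stack would have a higher unmatched $-$. So $M^{(s-1)}\in\cQ^{(s-1)}(\eta)$ by Proposition~\ref{prop:string}(iv).
\end{proof}

\subsection{Fusion products and generalized Kostka polynomials}

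Let $\mathbf R$ be a finite multiset of pairs $(r,s)$ with $1\le r<n$ and $1\le s\le\ell$. Each pair stands for the Kirillov--Reshetikhin module whose highest weight is the rectangle $(s^r)$. Let $\chi_{\mathbf R}(x;q)$ be the graded character of the fusion product of these modules \cite{FL}, with the cyclic vector in degree zero. Its Schur coefficients are the generalized Kostka polynomials in the cocharge normalization. It is a $q$-Whittaker polynomial if all $s$ equal $1$, and a modified Hall--Littlewood polynomial if all $r$ equal $1$.

For $I\subseteq[n]$, let $\tau_I$ multiply the variables $x_i$ with $i\in I$ by $q^{-1}$, and put
\[
A_{r,s}=\sum_{|I|=r}\ \prod_{i\in I}x_i^s\prod_{i\in I,\ j\notin I}\frac{x_i}{x_i-x_j}\ \tau_I .
\]
Di Francesco and Kedem \cite{DFK} proved that, up to a power of $q$, the character $\chi_{\mathbf R}$ is obtained by applying the product of the $A_{r,s}$ over $(r,s)\in\mathbf R$ to $1$, with $s$ weakly decreasing from left to right. (They state this with $q$ inverted.)

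\begin{theorem}\label{thm:fusion}
Let $\nu^{(s)}$ be the partition with one column of length $r$ for each pair $(r,s)\in\mathbf R$, and put $c=\sum_{s=1}^\ell N(\nu^{(s)}+\dots+\nu^{(\ell)})$. For every twisting,
\[
\chi_{\mathbf R}(x;q)=q^c\sum_T\wt(T)=\sum_{T\text{ lattice}}q^{c+\deg(T)}s_{\mu(T)}(x_1,\dots,x_n),
\]
where $T$ ranges over the towers of type $(\rev(\nu^{(\ell)});\nu^{(\ell-1)},\dots,\nu^{(1)})$.
\end{theorem}

\begin{proof}
Let $f$ be symmetric. By \eqref{eq:rec}, $D^{(s)}_{(0^{n-r},1^r)}f=\pi_{w_0}\Phi_s^rf$, and $\Phi_s^rf=(x_1\cdots x_r)^s\tau_{[r]}f$ is invariant under $S_r\times S_{n-r}$. The Weyl formula $\pi_{w_0}g=\sum_{w\in S_n}w\bigl(g\prod_{i<j}\frac{x_i}{x_i-x_j}\bigr)$ then gives $D^{(s)}_{(0^{n-r},1^r)}f=A_{r,s}f$. By Lemma~\ref{lem:oplus}, the product of these operators for a fixed $s$ is $D^{(s)}_{\rev(\nu^{(s)})}$. So Theorem~\ref{thm:towers} gives the result up to a power of $q$.

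To fix that power, consider a queue with all rows left-justified. Its downward frames all equal $(1,\dots,n)$, so $\pp(M)=\lambda$ and $\maj_G(M)=0$. By the mirror image of Lemma~\ref{lem:nowrap}, $\kappa(M)^+=\lambda$. Hence the left-justified queues of shapes $\nu^{(s)}+\dots+\nu^{(\ell)}$ form a tower. It has degree $-c$, and its content is the sum of the rectangles. The corresponding monomial has coefficient $1$ in $\chi_{\mathbf R}$.
\end{proof}

\section{Arbitrary highest weights via collapsing}\label{sec:general}

We now replace $\gamma$ by a positive affine permutation $w$, that is, by an ordering of its beads. We must then order the beads of $\kappa(M)$ as well. The following recursion alternates between collapsing a column and removing a row, as does the katabolism of \cite{BMP}.

\begin{defn}\label{def:hk}
Let $w$ be positive and $M\in\cQ_\alpha(\gamma(w))$. Define a positive affine permutation $\hk(w,M)$ as follows.
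\begin{enumerate}[label=(\arabic*)]
\item If $s_iw<w$ for some $i\in[n-1]$, choose such an $i$, and put $v=\hk(s_iw,e_i^\star M)$. Then $\hk(w,M)=s_i*v$ if $M$ is the tail of its $i$-string, and $\hk(w,M)=v$ otherwise.
\item If there is no such $i$ and $L\ge1$, then $\gamma(w)=\lambda$, so $M=R(K)$ for a unique $K$. Put $\hk(w,M)=\phi^r\,\hk(\phi^{-r}w,K)$, where $r=\alpha_1$.
\item If there is no such $i$ and $L=0$, then $w=\mathrm{id}$. Put $\hk(w,M)=\mathrm{id}$.
\end{enumerate}
\end{defn}

The recursive calls are legitimate by \eqref{eq:gammaw} and Propositions~\ref{prop:string}(iv) and \ref{prop:peel}(ii). Each lowers the sum of $L$ and the length of $w$, so the recursion ends. By Propositions~\ref{prop:string}(iii) and \ref{prop:peel}(i), any choices lead to a result with
\begin{equation}\label{eq:coset}
\gamma(\hk(w,M))=\kappa(M).
\end{equation}

\begin{theorem}\label{thm:general}
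Let $w$ be a positive affine permutation, and let $\alpha$ be a composition whose nonzero parts rearrange to the conjugate of $\gamma(w)^+$. Then $\hk(w,M)$ does not depend on the choices made, and for every $k\in\ZZ$,
\[
D^{(k+1)}_w=\sum_{M\in\cQ_\alpha(\gamma(w))}\wt(M)\,D^{(k)}_{\hk(w,M)} .
\]
\end{theorem}

The proof uses two published results on crystals of $\widehat{\mathfrak{sl}}_n$. We ignore the null root in weights, and write $\cB(\Lambda)$ for the crystal with highest weight element $u_\Lambda$. Tensor products follow Kashiwara's convention, so $f_i$ acts on the left factor of $b\otimes c$ exactly when $\varphi_i(b)>\varepsilon_i(c)$. Put $\rho=\Lambda_0+\dots+\Lambda_{n-1}$.

\begin{enumerate}[label=(C\arabic*)]
\item (Kashiwara \cite{Kas}.) For $v\in\langle s_0,\dots,s_{n-1}\rangle$ there are subsets $\cB_v(\Lambda)\subseteq\cB(\Lambda)$ with $\cB_{\mathrm{id}}(\Lambda)=\{u_\Lambda\}$ and $\cB_{s_i*v}(\Lambda)=\{b:e_i^\star b\in\cB_v(\Lambda)\}$. Each meets every $i$-string in the empty set, the head, or the whole string. Since $\rho$ is regular, $\cB_v(\rho)$ determines $v$.
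\item (Kang, Kashiwara, Misra, Miwa, Nakashima, and Nakayashiki \cite{KMN1,KMN2}.) Let $\cB^r$ be the crystal of $r$-subsets of $\ZZ/n\ZZ$, in which $f_i$ replaces $i$ by $i+1$. There is an isomorphism $\cB(\Lambda_j)\otimes\cB^r\cong\cB(\Lambda_{j+r})$ sending $u_{\Lambda_j}\otimes\{j+1,\dots,j+r\}$ to $u_{\Lambda_{j+r}}$.
\end{enumerate}

The next lemma is proved by slicing a Demazure crystal along a tensor factor, an idea from \cite{LLM}.

\begin{lemma}\label{lem:slice}
The element $\hk(w,M)$ does not depend on the choices made. If an $i$-string $M_0,\dots,M_m$ with $m\ge1$ is contained in $\cQ_\alpha(\gamma(w))$, and $v=\hk(w,M_1)$, then $\hk(w,M_j)=v$ for $1\le j<m$ and $\hk(w,M_m)=s_i*v$.
\end{lemma}

\begin{proof}
For positive $w$, put $\dot w=w\phi^{-|\gamma(w)|}$, which lies in $\langle s_0,\dots,s_{n-1}\rangle$. Let $d=|\lambda|$. By (C2), we may regard
\[
b(M)=u_{\Lambda_0}\otimes B_1\otimes\dots\otimes B_L
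\]
as an element of $\cB(\Lambda_d)$. For $i\in[n-1]$, the map $b$ sends $i$-strings to $i$-strings. Identify $\cB(\Lambda_d+\rho)$ with the component of $u_{\Lambda_d}\otimes u_\rho$ in $\cB(\Lambda_d)\otimes\cB(\rho)$, and put
\[
S(w,M)=\{c\in\cB(\rho):b(M)\otimes c\in\cB_{\dot w}(\Lambda_d+\rho)\}.
\]
We claim that every possible output $v$ of Definition~\ref{def:hk} satisfies $S(w,M)=\cB_{\dot v}(\rho)$. By (C1) and \eqref{eq:coset}, this determines $v$.

Fix $i$. For $a\ge0$, put $c^{[a]}=e_i^{\max(\varepsilon_i(c)-a,\,0)}c$. If $a\ge1$, then either $c^{[a]}=c$ or neither is a head. So (C1) gives
\begin{equation}\label{eq:slice}
\{c:c^{[a]}\in\cB_{\dot v}(\rho)\}=
\begin{cases}\cB_{\dot v}(\rho)&\text{if }a\ge1,\\ \cB_{s_i*\dot v}(\rho)&\text{if }a=0.\end{cases}
\end{equation}
Let $M_0,\dots,M_m$ be an $i$-string. By the tensor product rule, the $i$-string through $b(M_j)\otimes c$ has head $b(M_0)\otimes c^{[m-j]}$. If $j\ge1$, its second element is $b(M_1)\otimes c^{[m-j]}$.

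We prove the claim by induction along the recursion. It is clear in case (3). In case (1), with $M=M_j$, (C1) gives
\[
S(w,M_j)=\{c:c^{[m-j]}\in S(s_iw,M_0)\},
\]
and the claim follows from \eqref{eq:slice}. In case (2), (C2) identifies $u_{\Lambda_0}\otimes[r]$ with $u_{\Lambda_r}$. Thus $b(R(K))$ is the image of $b(K)$ under the rotation $i\mapsto i+r$ of the Dynkin diagram. This rotation fixes $\rho$, and it conjugates the index of a Demazure crystal by $\phi^r$. Replacing $w$ by $\phi^rw$ also conjugates $\dot w$ by $\phi^r$, so the claim follows.

Finally, for $j\ge1$ neither $b(M_j)\otimes c$ nor $b(M_1)\otimes c^{[m-j]}$ is the head of their common string. So (C1) gives $S(w,M_j)=\{c:c^{[m-j]}\in S(w,M_1)\}$. The second statement now follows from the claim and \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $G_{\alpha,w}$ for the right side. We use induction along Definition~\ref{def:hk}. Case (3) is trivial. In case (2), Proposition~\ref{prop:peel} gives $G_{\alpha,w}=\Phi_{k+1}^rG_{\beta,\phi^{-r}w}$, as in the proof of Theorem~\ref{thm:main}.

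In case (1), put $w'=s_iw$. We must show that $\pi_iG_{\alpha,w'}=G_{\alpha,w}$. Let $M_0,\dots,M_m$ be an $i$-string whose head lies in $\cQ_\alpha(\gamma(w'))$, and let $g$ be as in Proposition~\ref{prop:string}(i). By \eqref{eq:pi} and Definition~\ref{def:hk}(1),
\[
\pi_i\,\wt(M_0)\,D^{(k)}_{\hk(w',M_0)}=\sum_{j=0}^m\wt(M_j)\,D^{(k)}_{\hk(w,M_j)} .
\]
By Proposition~\ref{prop:string}(iv), these terms add up to $G_{\alpha,w}$. The remaining terms of $G_{\alpha,w'}$ come from strings with $m\ge1$ that are contained in $\cQ_\alpha(\gamma(w'))$. For such a string, Lemma~\ref{lem:slice} and \eqref{eq:pi} give
\[
\sum_{j=1}^m\wt(M_j)\,D^{(k)}_{\hk(w',M_j)}=g\,x_{i+1}\,\pi_i\,x_i^{m-1}D^{(k)}_{\hk(w',M_1)} .
\]
Left multiplication by $\pi_i$ sends this to zero, because $\pi_ix_{i+1}\pi_i=0$.
\end{proof}

Applying the theorem $\ell$ times gives a formula for every generalized Demazure character.

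\begin{corollary}\label{cor:general}
For positive affine permutations $v_1,\dots,v_\ell$ and every twisting,
\[
D^{(\ell)}_{v_\ell}\cdots D^{(1)}_{v_1}(1)=\sum\wt(M^{(\ell)})\cdots\wt(M^{(1)}).
\]
The sum is over all sequences with $M^{(s)}\in\cQ^{(s)}(\gamma(w_s))$, where $w_\ell=v_\ell$ and $w_s=\hk(w_{s+1},M^{(s+1)})*v_s$ for $s<\ell$.
\end{corollary}

By \cite[Theorem 2.3]{BMP}, a tame nonsymmetric Catalan function of weight $\mu\in\NN^n$, with $q$ inverted, has the form $\pi_{u_1}\Phi_{\mu_1}\pi_{u_2}\Phi_{\mu_2}\cdots\pi_{u_n}\Phi_{\mu_n}(1)$ for explicit $u_1,\dots,u_n\in S_n$. When $\mu$ is a partition, Corollary~\ref{cor:general} applies to it. This includes the parabolic Hall--Littlewood polynomials and the $k$-Schur functions.

\begin{example}
Let $n=2$, and take the four queues in the order of Example~\ref{ex:two}. For $w=[1,6]$, the values of $\hk(w,M)$ are $[2,5]$, $[4,3]$, $[2,5]$, and $[1,6]$. For $w=[2,5]$, the second queue has $\hk(w,M)=[3,4]$ instead. So the order of the beads depends on $w$, even among increasing windows.
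\end{example}

By \eqref{eq:coset}, the beads of $\hk(w,M)$ come from one upward run of the pairing algorithm. We do not have such a rule for their order.

\begin{question}
Can the order of the beads of $\hk(w,M)$ be read off from $w$ and the strands of $M$, without moving any balls?
\end{question}

\end{document}
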